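\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathbb{B}}
\begin{document}
\title[Stability of open projections]{Stability of open projections:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A theorem of Kaneda and Schick states that Murray-von Neumann equivalence preserves openness of projections in the second dual of a $C^\star$-algebra if and only if the algebra is commutative modulo an annihilator ideal. We prove the ``only if'' direction in one paragraph from Kadison's transitivity theorem. The ``if'' direction is false, and we give a counterexample.

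We also prove the correct characterization: openness is preserved if and only if the algebra is liminal and is the sum of its center and an annihilator ideal.
\end{abstract}
\maketitle

\section{Introduction}\label{section:intro}
In Akemann's noncommutative topology \cite{Akemann1969}, \cite{Akemann1970}, the role of the open subsets of a space is played by certain projections in the second dual of a $C^\star$-algebra. This paper is concerned with how these projections behave under Murray-von Neumann equivalence.

We first fix the terminology. Let $\A$ be a $C^\star$-algebra, with or without unit, viewed inside the $W^\star$-algebra $\A^{**}$. We call a projection $p\in\A^{**}$ \emph{open} when it is the weak$^*$ limit of an increasing net in $\A_+$. For example, the support projection of any $a\in\A_+$ is open, being the limit of $a(a+1/n)^{-1}$. \emph{Murray-von Neumann equivalence} $p\sim q$ means that $p=v^\star v$ and $q=vv^\star$ for some $v\in\A^{**}$, and $p\precsim q$ means that $p\sim q'\le q$ for some projection $q'$. Following Kaneda and Schick \cite{KS}, we say that openness is \emph{stable under Murray-von Neumann equivalence} if every projection equivalent to an open projection is open.

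The main result of \cite{KS}, Theorem~1.2 there, asserts that this happens if and only if $\A$ has an annihilator ideal $J$ (Definition~\ref{df:annihilator}) with $\A/J$ commutative.\footnote{All references to \cite{KS} are to the arXiv preprint. We have not been able to consult the journal version.} That statement cannot be proved in full, because its ``if'' direction is false.

\begin{example}\label{ex:counter}
\emph{There is a $C^\star$-algebra $\A$ with an annihilator ideal $J$ such that $\A/J\cong\C$ and some projection in $\A$ is equivalent to a non-open projection in $\A^{**}$.}
\end{example}
\begin{proof}
We take the algebra of \cite[Example~2.8]{KS} and a partial isometry modeled on \cite[Example~1.1]{KS}. Write $e_{jk}$ for the matrix units of $\M_2$. Let $\A$ consist of the sequences $x=(x_n)$ in $\M_2$ which converge to a scalar multiple $\lambda(x)e_{11}$ of $e_{11}$. Then $J:=\ker\lambda=c_0(\M_2)$ is an annihilator ideal and $\A/J\cong\C$. We have $\A^{**}=\ell^\infty(\M_2)\oplus\C$, with $x\in\A$ embedded as $((x_n),\lambda(x))$. Using constant sequences, put
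\begin{equation*}
v:=((e_{21}),1),\qquad p:=v^\star v=((e_{11}),1),\qquad q:=vv^\star=((e_{22}),1).
\end{equation*}
The projection $p$ lies in $\A$, so it is open. If $a\in\A$ and $0\le a\le q$, then the $(1,1)$-entry of every $a_n$ vanishes, so $\lambda(a)=0$. Every weak$^*$ limit of such elements has last coordinate $0$, hence $q$ is not open.
\end{proof}

In \cite{KS} the ``if'' direction is deduced from $\A^{**}\cong J^{**}\oplus(\A/J)^{**}$. The example shows where this fails: the two components of $q$ are open relative to $J$ and $\A/J$, but $q$ is not open relative to $\A$.

Two questions therefore arise. Which property of open projections does the condition of Kaneda and Schick express, and for which algebras is openness actually stable? The first calls for a definition. If $p$ is a projection and $e\le p$, $f\le1-p$ are equivalent minimal projections of $\A^{**}$, we say that $p-e+f$ is obtained from $p$ by an \emph{exchange}. Openness is \emph{stable under exchanges} if exchanges take open projections to open projections. Since $p-e+f\sim p$, this follows from stability under Murray-von Neumann equivalence.

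Several equivalence relations on the set of open projections are studied in \cite{Lin1990}, \cite{PZ2000}, \cite{ORT2011}, \cite{NW2015}. For stability of openness itself, we know of no earlier treatment other than \cite{KS}. Our main result answers both questions.

\begin{theorem}\label{th:main}
The following hold for every $C^\star$-algebra $\A$, with $Z(\A)$ denoting its center.
\begin{enumerate}
\item Openness in $\A^{**}$ is stable under exchanges if and only if $\A$ has an annihilator ideal $J$ with $\A/J$ commutative. In particular, such an ideal exists if openness is stable under Murray-von Neumann equivalence.
\item Openness in $\A^{**}$ is stable under Murray-von Neumann equivalence if and only if $\A$ is liminal and $\A=Z(\A)+J$ for some annihilator ideal $J$.
\end{enumerate}
\end{theorem}

The last sentence of (1) is the valid direction of \cite[Theorem~1.2]{KS}, to which nearly all of that paper is devoted. The proof there uses type decomposition, comparison of projections, Akemann's theorem on meets of open projections, and the structure theory of type~I $W^\star$-algebras. Here it is Lemma~\ref{lm:key}, which uses none of these.

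We keep one idea from \cite[Lemma~2.6]{KS}, that of moving a piece of an open spectral projection underneath an orthogonal one. The simplification comes from moving a single rank-one piece. Kadison's theorem then gives exact identities in place of estimates, and one multiplication shows that the piece belongs to $\A$. The rest of Section~\ref{section:main} serves only to replace the false direction. In the appendix we also give a short proof of the second result of \cite{KS}.

\begin{definition}\label{df:annihilator}
As in \cite{KS}, \emph{annihilator $C^\star$-algebras} are the $c_0$-direct sums of algebras $\K(\Hi)$ of compact operators, up to isomorphism. Ideals are closed and two-sided, and an \emph{annihilator ideal} is an ideal which is an annihilator $C^\star$-algebra. A $C^\star$-algebra is \emph{liminal} if it acts by compact operators in every irreducible representation.
\end{definition}

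We close with notation and the textbook facts that we use (see \cite{Dixmier1977}, \cite{Pedersen1979}). Choose one irreducible representation $(\pi_i,\Hi_i)$ from each unitary equivalence class $i\in\widehat{\A}$. These representations separate the points of $\A$. There are mutually orthogonal central projections $z_i\in\A^{**}$ such that the normal extension of $\pi_i$ vanishes on $(1-z_i)\A^{**}$ and maps $z_i\A^{**}$ isomorphically onto $\B(\Hi_i)$. We identify $z_i\A^{**}$ with $\B(\Hi_i)$ and write $x_i:=z_ix$ for $x\in\A^{**}$. For $I\subseteq\widehat{\A}$ put
\begin{equation*}
z_I:=\sum_{i\in I}z_i,\qquad \K_I:=\bigoplus_{i\in I}^{c_0}\K(\Hi_i)\ \subseteq\ \bigoplus_{i\in I}^{\ell^\infty}\B(\Hi_i)=z_I\A^{**}.
\end{equation*}
Thus $\K_I$ is an ideal of $\A^{**}$ with weak$^*$ closure $z_I\A^{**}$, and it is the closed linear span of the rank-one projections in the $\B(\Hi_i)$, $i\in I$.

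Every annihilator ideal $J$ of $\A$ is of the form $\K_I$. Indeed, $J^{**}$ is a direct summand of $\A^{**}$ and a product of type~I factors, and $J$ is the $c_0$-direct sum of their ideals of compact operators. By weak$^*$ density $\A$ maps irreducibly into each of these factors, so each is one of the $z_i\A^{**}$. In this situation $(\A/J)^{**}\cong(1-z_I)\A^{**}$.

Finally, \emph{Kadison's transitivity theorem} (\cite{Kadison1957}, \cite[Theorem~2.7.5]{Pedersen1979}) says that for every self-adjoint $T\in\B(\Hi_i)$ and every finite-dimensional subspace of $\Hi_i$ there is a self-adjoint $h\in\A$ such that $h_i$ agrees with $T$ on that subspace.

\section{Stability of open projections}\label{section:main}
The proof of Theorem~\ref{th:main} rests on two lemmas. The first already contains the ``only if'' direction of \cite[Theorem~1.2]{KS}.

\begin{lemma}\label{lm:key}
Suppose that openness in $\A^{**}$ is stable under exchanges, and let $I:=\{i\in\widehat{\A}\mid\dim\Hi_i\ge2\}$. Then $\K_I$ is an annihilator ideal of $\A$, and $\A/\K_I$ is commutative.
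\end{lemma}
\begin{proof}
Let $i\in I$, let $f\in\B(\Hi_i)$ be a rank-one projection, and choose a rank-one projection $e\in\B(\Hi_i)$ orthogonal to $f$. Kadison's theorem gives a self-adjoint $h\in\A$ with $he=e$ and $hf=-f$. Write $h=h_+-h_-$, and let $p$ be the support projection of $h_+$. By functional calculus,
\begin{equation*}
e\le p,\qquad pf=0,\qquad h_-p=0,\qquad h_-f=f.
\end{equation*}
Hence $q:=p-e+f$ is open by hypothesis, and $h_-q=f$. Take $c_\alpha\in\A_+$ with $c_\alpha\nearrow q$. As $c_\alpha=qc_\alpha q$, we have
\begin{equation*}
\A\ni h_-c_\alpha h_-=fc_\alpha f\in\C f.
\end{equation*}
These elements converge to $f$, so one of them is nonzero, and $f\in\A$. Thus $\K_I\subseteq\A$. No $\pi_i$ with $i\in I$ vanishes on the ideal $\K_I$, so every irreducible representation of $\A/\K_I$ is one-dimensional, and $\A/\K_I$ is commutative.
\end{proof}

The second lemma decides when an open projection stays open after it is altered over an annihilator ideal.

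\begin{lemma}\label{lm:criterion}
Suppose that $J=\K_I$ is contained in $\A$. Let $p,q\in\A^{**}$ be projections such that $p$ is open and $p-q\in z_I\A^{**}$. Then $q$ is open if and only if $(1-q)a\in J$ for all $a\in\A_+$ with $pa=a$.
\end{lemma}
\begin{proof}
Suppose that $c_\alpha\nearrow q$ with $c_\alpha\in\A_+$, and let $a=pa\in\A_+$. A functional $\varphi\in\A^*$ which vanishes on $J$ vanishes on $z_I\A^{**}$, so
\begin{equation*}
\varphi(a-c_\alpha a)\to\varphi((p-q)a)=0.
\end{equation*}
That is, $a-c_\alpha a\to0$ weakly in $\A/J$. Convex sets have the same weak and norm closures, so for each $\varepsilon>0$ there are a convex combination $c$ of the $c_\alpha$ and a $k\in J$ with $\|a-ca-k\|<\varepsilon$. Multiplying by $1-q$ gives $\|(1-q)a-(1-q)k\|<\varepsilon$. Since $J$ is an ideal of $\A^{**}$, it follows that $(1-q)a\in J$.

For the converse, an increasing approximate identity of $\A\cap q\A^{**}q$ converges to an open projection $q_0\le q$. We show that $r:=q-q_0$ is zero. If $x\in\A$ and $qx\in\A$, then $qxx^\star q\in\A\cap q\A^{**}q$, so $rxx^\star r=0$ and $rx=0$. This applies to every $x\in J$, and by hypothesis to every $x\in\A_+$ with $px=x$. Taking weak$^*$ limits gives $rz_I=0$ and $rp=0$. Hence $r=rq=r(q-p)=0$.
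\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{th:main}}}]
(1) The ``only if'' direction is Lemma~\ref{lm:key}. Conversely, let $J=\K_I\subseteq\A$ with $\A/J$ commutative, and let $p-e+f$ be obtained by an exchange from an open projection $p$. The projections $e$ and $f$ are orthogonal and equivalent, so their components in the commutative algebra $(1-z_I)\A^{**}$ are zero. Being minimal, they therefore lie in $J$. If $a_\alpha\in\A_+$ and $a_\alpha\nearrow p$, then the elements $(1-e)a_\alpha(1-e)+f$ of $\A_+$ increase to $p-e+f$.

\smallskip
(2) Suppose that $\A$ is liminal and $\A=Z(\A)+J$ with $J=\K_I$. Let $p$ be open and $q\sim p$. Since $\A/J$ is commutative, $p-q\in z_I\A^{**}$. Let $a=pa\in\A_+$, and choose $k\in J$ with $a-k$ central, so that $a_i=\lambda_iz_i+k_i$ for scalars $\lambda_i$. If the compact operator $a_i$ is invertible, then $\dim\Hi_i<\infty$ and $p_i=z_i$, whence $q_i=z_i$. If it is not invertible, then $|\lambda_i|\le\|k_i\|$. In both cases
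\begin{equation*}
\|(z_i-q_i)a_i\|\le2\|k_i\|.
\end{equation*}
So the element $(1-q)a=(p-q)a$ of $z_I\A^{**}$ has compact components whose norms vanish at infinity. It thus belongs to $J$, and $q$ is open by Lemma~\ref{lm:criterion}.

Now suppose that openness is stable under Murray-von Neumann equivalence, and let $J=\K_I$ be the ideal of Lemma~\ref{lm:key}. Let $a\in\A_+$ have support projection $p$. For any projections $r_i\in\B(\Hi_i)$, $i\in I$, we claim that
\begin{equation}\label{eq:move}
p_i\precsim z_i-r_i\text{ for all }i\in I\quad\Longrightarrow\quad(r_ia_i)_{i\in I}\in J.
\end{equation}
Indeed, choose $q_i\le z_i-r_i$ with $q_i\sim p_i$. The projection $q:=(1-z_I)p+\sum_{i\in I}q_i$ is equivalent to $p$, hence open. With $r:=\sum_{i\in I}r_i$, Lemma~\ref{lm:criterion} gives $ra=r(1-q)a\in J$.

We use \eqref{eq:move} twice. First, if $\dim\Hi_i=\infty$, write $z_i=s+t$ with projections $s\sim t\sim z_i$. Taking $r_i=s$ or $r_i=t$, and $r_j=0$ for $j\ne i$, shows that $a_i=sa_i+ta_i$ is compact. Hence $\A$ is liminal.

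Second, if $a_i$ is not invertible, then $\dim\Hi_i=\infty$ or $p_i\ne z_i$, so $p_i\precsim z_i-r_i$ for every rank-one projection $r_i$. For such $i$ let $r_i$ project onto an eigenvector of $a_i$ with eigenvalue $\|a_i\|$, and for the other $i$ let $r_i=0$. Then \eqref{eq:move} shows that for all $a\in\A_+$ and $\varepsilon>0$,
\begin{equation}\label{eq:finite}
\{i\in I\mid a_i\text{ is not invertible and }\|a_i\|\ge\varepsilon\}\text{ is finite}.
\end{equation}

Finally, let $h\in\A_+$. For $i\in I$ let $\lambda_i$ be the least point of the spectrum of $h_i$ in $\B(\Hi_i)$, and put $k_i:=h_i-\lambda_iz_i$. Each $k_i$ is compact, because $\lambda_i=0$ when $\dim\Hi_i=\infty$. Fix $\varepsilon>0$. If $\|k_i\|=\|h_i\|-\lambda_i\ge2\varepsilon$, there is an integer $n$ with $\lambda_i\le n\varepsilon\le\|h_i\|-\varepsilon$. Then $i$ belongs to the set \eqref{eq:finite} for $a=(h-n\varepsilon)_+\in\A_+$. As $0\le n\le\|h\|/\varepsilon$, there are only finitely many such $i$. Hence $k:=(k_i)_{i\in I}\in J$. The element $h-k\in\A$ acts as a scalar in every $\pi_i$, by construction if $i\in I$ and because $\dim\Hi_i=1$ otherwise. It is therefore central. Since $\A_+$ spans $\A$, we conclude that $\A=Z(\A)+J$.
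\end{proof}

\begin{remark}
Neither condition in Theorem~\ref{th:main}(2) implies the other. The algebra of Example~\ref{ex:counter} is liminal, so by the theorem it is not the sum of its center and an annihilator ideal. The algebra $\C1+\K(\ell^2)$ is such a sum but is not liminal. It is thus a second counterexample to the ``if'' direction of \cite[Theorem~1.2]{KS}.
\end{remark}

The sum in Theorem~\ref{th:main}(2) cannot be replaced by a direct sum of $C^\star$-algebras.

\begin{example}
Let $\A$ consist of the sequences in $\M_2$ which converge to a scalar matrix. It is liminal and equals $\C1+c_0(\M_2)$, so openness is stable under Murray-von Neumann equivalence. An annihilator direct summand of $\A$ is unital, hence finite-dimensional, whereas $\A$ has infinitely many inequivalent two-dimensional irreducible representations. So $\A$ is not the direct sum of a commutative and an annihilator $C^\star$-algebra.
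\end{example}

\appendix
\section*{Appendix. Algebras for which all projections are open}
\renewcommand{\thesection}{A}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{\thesection.\arabic{theorem}}
The next result is \cite[Theorem~A.4]{KS}, where it is noted that it can also be derived from \cite{ABS2012}. We did not need it above, but working with the ideals $\K_I$ shortens its proof as well.

\begin{theorem}
A $C^\star$-algebra $\A$ is an annihilator $C^\star$-algebra if and only if all projections in $\A^{**}$ are open.
\end{theorem}
\begin{proof}
If $\A=\K_I$, then $z_I=1$, and each projection in $\A^{**}$ is the increasing limit of its finite-rank subprojections, which lie in $\A$. Conversely, suppose that all projections are open. A net in $\A_+$ increasing to a rank-one projection $f\in\B(\Hi_i)$ consists of multiples of $f$, so $f\in\A$. Hence $\K_{\widehat{\A}}\subseteq\A$. The quotient $\A/\K_{\widehat{\A}}$ has no irreducible representations, so it is zero.
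\end{proof}

\end{document}
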